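\documentclass[reqno, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Degree bounds for right factors]
{A short proof of the degree bound for right factors \\ of linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bostan, Rivoal and Salvy have bounded the degree of the monic right factors of
a linear differential operator over $\C(z)$ in terms of its exponents, its
slopes and the number of its non-apparent singularities. We give a short proof
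of their theorem, which neither counts apparent singularities nor uses the
generalized Fuchs relation. The residue theorem expresses the degree of a
factor exactly as a sum of valuations of Wronskian minors, and these are
estimated by expanding the determinants. The argument also divides the main
terms of the bound by the order of the factor. The resulting bound is attained
by factors of every order.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\em Context}
Write $\partial_z$ for $\frac{d}{dz}$. Let $L\in\C[z][\partial_z]$ have order
$m\ge1$, and suppose that $L=NM$ in $\C(z)[\partial_z]$, where
\[
M=\sum_{j=0}^r a_j(z)\,\partial_z^j,\qquad a_r=1 .
\]
Let $B$ be the least common denominator of the $a_j$, and put $A_j:=Ba_j$, so
that $A_r=B$. The \emph{degree} of $M$ is $\deg_z(M):=\max_j\deg(A_j)$. A finite
singularity $\rho$ of $L$ is \emph{apparent} if $L$ has $m$ linearly independent
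solutions in $\C[[z-\rho]]$. Three parameters are attached to~$L$:
\begin{itemize}
\item[$\bullet$] $\cS$, the number of its finite non-apparent singularities;
\item[$\bullet$] $\cE$, the maximal modulus of its generalized exponents at these
$\cS$ points and at $\infty$;
\item[$\bullet$] $\cN$, its maximal slope over all finite singularities and $\infty$.
\end{itemize}
Exponents and slopes are defined in \S\ref{ssec:formal}. Bostan, Rivoal and
Salvy \cite[Theorem~1]{BoRiSa21} proved that
\begin{equation}\label{eq:BRS}
\deg_z(M)\le r^2(\cS+1)\cE+r(\cN+1)\cS+r\cN
+\frac12r^2(r-1)\big((\cS+1)(\cN+1)-2\big).
\end{equation}
Over a number field, \eqref{eq:BRS} combines with the estimate for the exponents
in~\cite{BeChYe04} to bound $\deg_z(M)$ explicitly in terms of the order, degree
and height of~$L$ and the degree of the field. Only an asymptotic estimate was
available before~\cite{Grigoriev90}. Such a bound is needed in the algorithm of
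Adamczewski and Rivoal~\cite{AdRi18} for the algebraic values of $E$-functions.

\medskip

\paragraph{\em Main result}
The purpose of this note is to give a simpler proof of~\eqref{eq:BRS}. It
yields the following stronger statement at no extra cost.

\begin{theorem}\label{theo:1}
Let $M$ be a monic right factor of $L\in\C[z][\partial_z]$, of order $r\ge0$, and set
\[
\Delta:=r(\cS+1)\cE+\frac12r(r-1)\big((\cS+1)(\cN+1)-2\big).
\]
Then $\Delta\ge0$ and
\begin{equation}\label{eq:main}
\deg_z(M)\le \Delta+r(\cN+1)\cS+r\max(\cN-1,0).
\end{equation}
In particular, \eqref{eq:BRS} holds.
\end{theorem}

The last assertion follows from the others, since the right-hand side
of~\eqref{eq:BRS} equals $r\Delta+r(\cN+1)\cS+r\cN$. The refinements
of~\eqref{eq:BRS} noted in~\cite{BoRiSa21} are recovered as well; see the end of
\S\ref{sec:proof}.

The difficulty is that $M$ may have poles at points where $L$ has none.
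In~\cite{BoRiSa21}, these points are counted by means of the generalized Fuchs
relation of Bertrand and Laumon~\cite[Appendice]{Bertrand88}, together with a
bound for the irregularity of the endomorphism module of~$M$. The orders of the
poles are then bounded separately, using the Newton polygon of a product.

We use none of these tools. By Cramer's rule, the coefficients of $M$ are
proportional to the maximal minors of the matrix formed by a local basis of
solutions and its first $r$ derivatives. The degree of $M$ turns out to be
minus the sum, over all points, of the least valuation of these minors
(Proposition~\ref{prop:degree}). At the troublesome points the minors are power
series, so these points can be dropped from the sum. At the $\cS+1$ remaining
points, the obvious estimate for a determinant is enough. Besides linear
algebra and the residue theorem, we only need the classical existence of formal
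local solutions.

\medskip

\paragraph{\em Optimality of the bound in Theorem~\ref{theo:1}}
Equality occurs in~\eqref{eq:main} for every order $r\ge1$, with $\cE$
arbitrarily large. Fix $k\ge1$ and polynomials $p_1,\dots,p_r$ of degree $k$
whose product has simple roots. For $\lambda>0$, the operator
$L=\prod_{\ell=1}^r(\partial_z-\ell\lambda)^{k+1}$ has $\cS=0$, $\cN=1$ and
exponents $0,-1,\dots,-k$ at $\infty$. Hence $\cE=k$, and \eqref{eq:main} reads
$\deg_z(M)\le rk$, whereas \eqref{eq:BRS} gives $r^2k+r$. The monic operator $M$
of order $r$ that annihilates the $r$ functions $p_\ell(z)\exp(\ell\lambda z)$
has rational coefficients and is a right factor of~$L$. For this operator,
\[
a_{r-1}=-\frac{w'}{w}-\frac{r(r+1)}2\lambda,\qquad\text{where}\quad
w:=\det\big((\partial_z+\ell\lambda)^jp_\ell\big)_{0\le j<r,\ 1\le \ell\le r}.
\]
The polynomial $w$ has degree at most $rk$. As $\lambda\to+\infty$,
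$\lambda^{-r(r-1)/2}w$ tends to $p_1\cdots p_r$ times a non-zero Vandermonde
determinant. For large $\lambda$, the function $a_{r-1}$ thus has $rk$ distinct
finite poles, and $\deg_z(M)=rk$.

\medskip

\paragraph{\em Related works}
The ingredients of the proof are old. Writing the coefficients of a factor as
quotients of Wronskian minors is the starting point of the factorization method
of Markov, Bendixson and Beke; see~\cite{Beke1894} and~\cite[\S4.2.1]{putsinger}.
Degree bounds based on that method are given in~\cite{Grigoriev90}
and~\cite[\S2]{FeGuLu24}. Controlling apparent singularities through the
logarithmic derivative of the Wronskian goes back to Fabry~\cite{Fabry1888}; the
history is told in~\cite[\S1.4]{BoRiSa24}. Fuchs' relation was used for the same
purpose by Chudnovsky~\cite{Chudnovsky80}.

The closest argument to ours is that of Bertrand and Beukers~\cite{BeBe85}, who
extended Fuchs' relation to irregular equations as an inequality. The case $j=r$
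of our estimate~\eqref{eq:local}, summed over all points, is essentially their
inequality. Relations of this kind underlie the degree bounds of
Singer~\cite[Lemma~3.7]{Singer93}, van Hoeij~\cite[\S9]{Hoeij97b} and
\cite{BoRiSa21,BoRiSa24}. Our contribution is to treat all $r+1$ minors at once,
in the manner of the classical Pl\"ucker formulas for projective curves, so
that the sum computes the degree itself. We have not found the
bound~\eqref{eq:main} in the literature.

\section{Proof of Theorem \ref{theo:1}}\label{sec:proof}

The theorem is trivial for $r=0$, so we assume $r\ge1$. Fuchsian and irregular
operators are treated together.

\subsection{Formal solutions}\label{ssec:formal}
This subsection fixes notation and recalls standard local facts. Let
$\rho\in\mathbb P^1:=\C\cup\{\infty\}$. Put $t:=z-\rho$ if $\rho$ is finite,
$t:=1/z$ if $\rho=\infty$, and $\theta:=t\frac{d}{dt}$. Thus
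$\partial_z=t^{-1}\theta$ in the first case and $\partial_z=-t\theta$ in the
second. We consider formal expressions
\begin{equation}\label{eq:formal}
y=\exp(q)\,t^e\sum_{k\ge0}P_k(\log t)\,t^{k/n},\qquad P_0\ne0,
\end{equation}
where $n\ge1$, $q\in t^{-1/n}\C[t^{-1/n}]$, $e\in\C$, and the $P_k\in\C[X]$ have
bounded degree. We call $e$ the \emph{exponent} of $y$, and write $\deg q$ for
the degree of $q$ in $1/t$, with $\deg 0:=0$. The result we quote is the
following (\cite{Fabry1885}; see \cite[\S\S3.1--3.2]{putsinger}).

\smallskip
\noindent\textbf{Fabry's theorem.} \emph{A differential operator of order $r$
with coefficients in $\C((t))$ has $r$ solutions of the form~\eqref{eq:formal}
whose Wronskian is not zero.}
\smallskip

Set $v_\rho(y):=\re(e)$ and $v_\rho(0):=+\infty$. This extends the usual
valuation of $\C((t))$. The following rules are immediate from~\eqref{eq:formal}.
\begin{itemize}
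\item[(a)] In a product, the $q$'s and the exponents add up, hence so do the
valuations.
\item[(b)] A sum of expressions with the same $q$, and with exponents congruent
modulo~$\Q$, is zero or of the form~\eqref{eq:formal}. Its valuation is at least
the least valuation of its terms.
\item[(c)] $\theta y$ is zero or of the form~\eqref{eq:formal}, with the same $q$
and an exponent in $e+\Q$. Moreover, $v_\rho(\theta y)\ge v_\rho(y)-\deg q$.
\end{itemize}

Up to a left factor in $\C((t))$, an operator $R$ of order $\mu\geq1$ can be
written $\sum_{k=0}^\mu b_k\theta^k$ with $b_k\in\C((t))$ and $b_\mu=1$. Its
\emph{largest slope} at $\rho$ is the least $\nu\ge0$ such that
$v_\rho(b_k)\ge-(\mu-k)\nu$ for all $k$. For $q$ as above, expand
$R_q:=\exp(-q)R\exp(q)$ in increasing powers of $t$:
\[
R_q=\sum_{k=0}^\mu b_k\big(\theta+\theta(q)\big)^k
=t^{g}I_q(\theta)+\cdots,\qquad g\in\Q,\quad I_q\in\C[X]\setminus\{0\}.
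\]
The \emph{generalized exponents} of $R$ at $\rho$ are the roots of the indicial
polynomials $I_q$, as $q$ varies. (Some authors give this name to the sum of
such a root and $\theta(q)$. Here, as in~\cite{BoRiSa21}, exponents are complex
numbers.)

\begin{lemma}\label{lem:local}
If $y$ is of the form~\eqref{eq:formal} and $Ry=0$, then $e$ is a generalized
exponent of $R$ at $\rho$, and $\deg q$ is at most the largest slope $\nu$ of $R$
at $\rho$.
\end{lemma}

\begin{proof}
The coefficient of $t^{g+e}(\log t)^{\deg P_0}$ in $R_q(\exp(-q)y)=0$ is $I_q(e)$
times the leading coefficient of $P_0$, so $I_q(e)=0$. If $\deg q>\nu$, the
lowest power of $t$ in $R_q$ comes from the term $\theta(q)^\mu$ alone. Then
$I_q$ is a non-zero constant, a contradiction.
\end{proof}

\subsection{An exact formula for the degree}
For each $\rho\in\mathbb P^1$, choose solutions $y_1,\dots,y_r$ of $M$ of the
form~\eqref{eq:formal} with non-zero Wronskian. For $0\le j\le r$, let
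\[
W_{\rho,j}:=\det\big(\partial_z^k\,y_i\big)_{1\le i\le r,\ k\in\{0,\dots,r\}\setminus\{j\}},
\]
so that $W_{\rho,r}$ is the Wronskian. Each term in the expansion of $W_{\rho,j}$
contains exactly one derivative of each $y_i$. By (a)--(c), these terms can be
added according to (b), and $W_{\rho,j}$ is zero or of the form~\eqref{eq:formal}.

\begin{proposition}\label{prop:degree}
We have
\[
\sum_{\rho\in\mathbb P^1}v_\rho(W_{\rho,r})=0\qquad\text{and}\qquad
\deg_z(M)=-\sum_{\rho\in\mathbb P^1}\ \min_{0\le j\le r}v_\rho(W_{\rho,j}),
\]
and each sum has only finitely many non-zero terms.
\end{proposition}

\begin{proof}
Cramer's rule, applied to the equations $My_i=0$, gives
\begin{equation}\label{eq:cramer}
W_{\rho,j}=(-1)^{r-j}a_jW_{\rho,r}.
\end{equation}
In particular $\partial_zW_{\rho,r}=W_{\rho,r-1}=-a_{r-1}W_{\rho,r}$. Thus
$W_{\rho,r}$ is a solution of $\theta-b$, where $b\,dt/t=-a_{r-1}\,dz$. The only
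generalized exponent of $\theta-b$ is the constant term of $b$, because
$\theta(q)$ has no constant term. By Lemma~\ref{lem:local},
\[
v_\rho(W_{\rho,r})=\re\Res_\rho(-a_{r-1}\,dz).
\]
The first identity is therefore the residue theorem.

Next, $\min_jv_\rho(a_j)$ equals $-v_\rho(B)$ if $\rho$ is finite, and
$\deg(B)-\deg_z(M)$ if $\rho=\infty$. Hence
$\sum_\rho\min_jv_\rho(a_j)=-\deg_z(M)$. By~\eqref{eq:cramer},
\[
\min_jv_\rho(W_{\rho,j})=\min_jv_\rho(a_j)+v_\rho(W_{\rho,r}),
\]
and summing over $\rho$ gives the second identity.
\end{proof}

\subsection{Local estimates}
Let $\Sigma$ consist of $\infty$ and the $\cS$ finite non-apparent singularities
of~$L$.

If $\rho\notin\Sigma$, the solutions of $L$ in $\C[[t]]$ form a space of
dimension $m$. The operator $M$ maps it into the kernel of $N$ in $\C((t))$,
which has dimension at most $m-r$. So $M$ has $r$ linearly independent solutions
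in $\C[[t]]$. We take them as $y_1,\dots,y_r$, and then
\begin{equation}\label{eq:good}
v_\rho(W_{\rho,j})\ge0\qquad(\rho\notin\Sigma,\ 0\le j\le r).
\end{equation}

If $\rho\in\Sigma$, let $\cE_\rho\le\cE$ be the maximal modulus of the generalized
exponents of $L$ at $\rho$, and let $\cN_\rho\le\cN$ be its largest slope there.
Put $\delta_\rho:=\cN_\rho+1$ for finite $\rho$, and
$\delta_\infty:=\cN_\infty-1$. Each $y_i$ is a solution of $L$. By
Lemma~\ref{lem:local}, rule (c) and the expression of $\partial_z$ in terms of
$\theta$, we get $v_\rho(\partial_z^k\,y_i)\ge-\cE_\rho-k\delta_\rho$. In each
term of $W_{\rho,j}$, the orders of differentiation add up to $\binom r2+r-j$.
Hence
\begin{equation}\label{eq:local}
v_\rho(W_{\rho,j})\ge-r\cE_\rho-\binom r2\delta_\rho-(r-j)\delta_\rho
\qquad(\rho\in\Sigma,\ 0\le j\le r).
\end{equation}

Inserting \eqref{eq:good} and~\eqref{eq:local} in the two identities of
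Proposition~\ref{prop:degree}, we obtain
\begin{equation}\label{eq:fine}
0\le\Delta_0:=\sum_{\rho\in\Sigma}\Big(r\cE_\rho+\binom r2\delta_\rho\Big)
\qquad\text{and}\qquad
\deg_z(M)\le\Delta_0+r\sum_{\rho\in\Sigma}\max(\delta_\rho,0).
\end{equation}
Since $\sum_{\rho\in\Sigma}\delta_\rho\le(\cS+1)(\cN+1)-2$, we have
$\Delta_0\le\Delta$. The last sum in~\eqref{eq:fine} is at most
$(\cN+1)\cS+\max(\cN-1,0)$. Theorem~\ref{theo:1} follows. \qed

\medskip

Three refinements of~\eqref{eq:BRS} are pointed out in~\cite{BoRiSa21}. The
first replaces $r\cN$ by $r(\cN-1)$ when $\cN\ge1$, and is already contained
in~\eqref{eq:main}. The other two replace, in $\Delta$, the product $(\cS+1)\cE$
by $\sum_{\rho\in\Sigma}\cE_\rho$, and the product $(\cS+1)\cN$ by another upper
bound for $\sum_{\rho\in\Sigma}\cN_\rho$. The quantity $\Delta'$ obtained in this
way satisfies $0\le\Delta_0\le\Delta'\le r\Delta'$, so these refinements follow
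from~\eqref{eq:fine}.

\medskip

Finally, we have used the real part only as a $\Q$-linear map to $\mathbb R$
sending $1$ to~$1$. Every algebraically closed field $\mathbb K$ of
characteristic~$0$ admits such a map $\varphi$, and both Fabry's theorem and the
residue theorem hold over $\mathbb K$. The same proof therefore gives
Theorem~\ref{theo:1} over $\mathbb K$, with $|\varphi(e)|$ in place of the modulus
of an exponent $e$. This is in the spirit of the reduction
in~\cite[\S9]{Hoeij97b}, to which \cite{BoRiSa21} refers for general base fields.

\end{document}
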